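\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=2.7cm,right=2.7cm,top=3.5cm,bottom=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{Problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\FF}{\mathbb F}
\newcommand{\G}{\mathbb G}
\newcommand{\Or}{\mathcal O}
\newcommand{\z}{\zeta}
\newcommand{\Hh}{\mathrm H}
\newcommand{\Hl}{\mathrm H^1_{\mathrm{loc}}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\st}{st}
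\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title{Sharp bounds for local-global divisibility on algebraic tori}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $T$ be a torus of dimension $r$ over a number field $k$, and let $P\in T(k)$ be divisible by an integer $q$ in almost all completions of $k$. We prove that $\lcm(1,2,\dots,r+1)P$ is divisible by $q$ in $T(k)$, and that this multiplier is optimal for every $k$ and every $r$. We also determine, for every $k$ and every prime power $q=p^n$, the least dimension of a $k$--torus on which local-global divisibility by $q$ fails. It is $p-1$ if $p$ divides $[k(\z_q+\z_q^{-1}):k]$ and $3(p-1)$ otherwise, except for $q=2$, where it is $4$. All our counterexamples are points over $k$ itself, and they are divisible at every place.
\end{abstract}

\medskip
\textbf{Mathematics~Subject~Classification~(2020)}: 11E72, 14G12, 20C10, 52B20.

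\section{Introduction}

Throughout the paper $k$ is a number field, $k_v$ is its completion at a place $v$, and $\z_q$ is a primitive $q$--th root of unity. The following question was raised in 2001 for an arbitrary commutative algebraic group $\mathcal G$ over $k$.

\begin{Problem}[Dvornicich and Zannier, \cite{DZ1}]\label{prob}
Let $q$ be a positive integer. Suppose that $P\in\mathcal G(k)$ lies in $q\mathcal G(k_v)$ for all but finitely many $v$. Must $P$ lie in $q\mathcal G(k)$?
\end{Problem}

If the answer is affirmative for every $P$, we say that \emph{local-global divisibility by $q$ holds} for $\mathcal G(k)$. For $\G_m$ the problem is settled by the Grunwald--Wang theorem \cite{AT}: a locally divisible point $P$ may fail to be divisible, but only when $8\mid q$, and $2P$ is always divisible. We refer to the survey \cite{DP} for elliptic curves and abelian varieties.

For a torus of dimension $r$ and a prime $q=p$, Dvornicich and Zannier \cite{DZ1} gave an affirmative answer when $r\leq\max\{3,2(p-1)\}$. Illengo \cite{Ill} extended this to $r<3(p-1)$ and showed that, for odd $p$, this bound cannot be raised. Higher powers of an odd prime were treated by Alessandr\`i, Chiriv\`i and Paladino \cite{ACP}. Their main theorem says that local-global divisibility by every $p^n$ holds if $r<p-1$, and that for $n\geq2$ it fails for a torus of dimension $p-1$ over some finite extension of $\Q(\z_p)$. That extension is supplied by a general theorem of \cite{DZ3} and is not prescribed in advance. They also give an affirmative answer for $r<3(p-1)$ under a hypothesis on the field $k(T[p^n])$.

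These results do not say how large the failure can be once $r\geq p-1$, nor in which dimension it begins over a given field such as $\Q$, and they do not cover the higher powers of $2$. We answer these questions. Put
\[
N_r=\lcm(1,2,\dots,r+1),\qquad k_q^+=k(\z_q+\z_q^{-1}).
\]
Our first result is proved in Section \ref{sec:1}.

\begin{theorem}\label{thm:1}
Let $k$ be a number field.
\begin{itemize}
\item[(a)] Let $T$ be a torus of dimension $r$ over $k$ and let $q$ be any positive integer. If $P\in T(k)$ lies in $qT(k_v)$ for all but finitely many $v$, then $N_rP\in qT(k)$.
\item[(b)] Let $q$ be a power of a prime $p$, and suppose that $p^e$ divides $[k_q^+:k]$, with $e\geq1$. For every $r\geq p^e-1$ there are a torus $T$ of dimension $r$ over $k$ and a point $P\in T(k)$ which lies in $qT(k_v)$ for all $v$ and has order $p^e$ in $T(k)/qT(k)$.
\end{itemize}
In particular, for each $k$ and each $r$, the integer $N_r$ is the least positive integer for which (a) is true.
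\end{theorem}

A prime $p$ is coprime to $N_r$ exactly when $r<p-1$, so Theorem \ref{thm:1} contains the main theorem of \cite{ACP}. For $r=1$ it gives the factor $2$ of the Grunwald--Wang theorem. Part (a) rests on a statement about integral representations of finite groups: on a lattice of rank $r$, multiplication by $N_r$ factors through a permutation lattice (Proposition \ref{perm}). We deduce it from the existence of invariant smooth projective fans \cite{CTHS}, using the discrete Steiner point of B\"or\"oczky and Ludwig \cite{BL}.

In Section \ref{sec:2} we fix both $k$ and $q$ and find the exact dimension in which counterexamples appear.

\begin{theorem}\label{thm:2}
Let $k$ be a number field, let $p$ be any prime and let $q=p^n$, with $n\geq1$. Define
\[
d(k,q)=\begin{cases}
p-1&\text{if } p\mid[k_q^+:k],\\
3(p-1)&\text{if } p\nmid[k_q^+:k]\text{ and }q\neq2,\\
4&\text{if } q=2.
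\end{cases}
\]
\begin{itemize}
\item[(a)] Local-global divisibility by $q$ holds for $T(k)$ whenever $T$ is a $k$--torus of dimension less than $d(k,q)$.
\item[(b)] For every $r\geq d(k,q)$ there are a torus $T$ of dimension $r$ over $k$ and a point $P\in T(k)$ which lies in $qT(k_v)$ for all $v$, but not in $qT(k)$.
\end{itemize}
\end{theorem}

Thus the threshold is the same whether Problem \ref{prob} is posed with almost all places or with all of them. Part (a) is in \cite{DZ1} for $q=2$ and in \cite{Ill,ACP} for odd $p$ (see Remark \ref{compare}); we give a direct proof that includes all powers of $2$. The main novelty is part (b), which makes the bounds sharp for every single pair $(k,q)$.

\section{Preliminary Results}\label{prelim}

We write $G_k$ for the absolute Galois group of $k$. We start from the cohomological form of Problem \ref{prob}.

\begin{definition}[Dvornicich and Zannier, \cite{DZ1}]
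A cocycle $Z$ of a group $G$ with values in a $G$--module $A$ \emph{satisfies the local conditions} if $Z_g\in(g-1)A$ for each $g\in G$. The classes of such cocycles form the subgroup $\Hl(G,A)$ of $\Hh^1(G,A)$.
\end{definition}

For a finite $G_k$--module $A$, let $\Hl(k,A)$ be the group of classes in $\Hh^1(k,A)$ that vanish at almost all places. The next lemma collects standard facts (see \cite[Section 2]{DZ1}).

\begin{lemma}\label{basic}
Let $A$ be a finite $G_k$--module of $p$--power order, and let $G$ be a finite quotient of $G_k$ through which the action factors.
\begin{itemize}
\item[(i)] A continuous cocycle of $G_k$ has class in $\Hl(k,A)$ if and only if it satisfies the local conditions, and $\Hl(k,A)\simeq\Hl(G,A)$.
\item[(ii)] A class in $\Hl(k,A)$ vanishes at every place whose decomposition group acts on $A$ through a cyclic group.
\item[(iii)] If $G_p$ is a $p$--Sylow subgroup of $G$, then $\Hl(G,A)$ embeds in $\Hl(G_p,A)$. The latter group is zero if $G_p$ is cyclic.
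\end{itemize}
\end{lemma}
\begin{proof}
A cocycle $Z$ comes from a finite Galois extension. At a place unramified in this extension, its class vanishes exactly when $Z_g\in(g-1)A$ for a Frobenius element $g$. The first claim follows by the \v Cebotarev Density Theorem. A cocycle satisfying the local conditions is zero on the kernel of the action. Hence it is inflated from the image of $G_k$ in $\mathrm{Aut}(A)$, and it is a coboundary on each cyclic subgroup of that image. This proves (i) and (ii). Part (iii) follows from the injectivity of restriction to $G_p$.
\end{proof}

Since Shapiro's isomorphism is compatible with localization, for a finite extension $L/k$ we have
\begin{equation}\label{shapiro}
\Hl(k,\Z[G_k/G_L]\otimes A)\simeq\Hl(L,A).
\end{equation}
For a torus $T$, the Kummer sequence gives an isomorphism
\begin{equation}\label{kummer}
\delta:T(k)/qT(k)\xrightarrow{\ \sim\ }\ker\bigl(\Hh^1(k,T[q])\longrightarrow\Hh^1(k,T)\bigr),
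\end{equation}
and $P\in qT(k_v)$ if and only if $\delta(P)$ vanishes at $v$. To obtain a counterexample over $k$ itself we therefore need a nonzero, locally trivial class whose image in $\Hh^1(k,T)$ is zero.

\medskip
We now fix notation for a prime power $q=p^n$. Write the cyclotomic character $\chi:G_k\to\Z_p^\times$ as $\chi=\omega\theta$, where $\omega$ takes values in the roots of unity of $\Z_p$ and $\theta$ takes values in $1+2p\Z_p$. Define $s$ by $\theta(G_k)=1+p^s\Z_p$, so that $s\geq1$, and $s\geq2$ if $p=2$. The group $\Gal(k_q^+/k)$ is the image of $\chi$ in $(\Z/q\Z)^\times/\{\pm1\}$. Hence, for $e\geq1$,
\begin{equation}\label{degree}
p^e\mid[k_q^+:k]\iff n\geq s+e.
\end{equation}
Let $\varepsilon:G_k\to\{\pm1\}$ be $\omega$ if $p=2$, and the trivial character if $p$ is odd. If $X_*(T)$ is the cocharacter lattice of $T$, then $T[q]=X_*(T)\otimes\mu_q$. We rewrite this as
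\begin{equation}\label{twist}
T[q]\simeq M\otimes C,\qquad M=X_*(T)\otimes\varepsilon,\qquad C=\mu_q\otimes\varepsilon.
\end{equation}
The group $G_k$ acts on $C\simeq\Z/q\Z$ by $\varepsilon\chi$, which equals $\theta$ if $p=2$. So for every $p$ it acts on $C$ through a \emph{cyclic} group, and the order of this group is prime to $p$ when $n\leq s$.

\medskip
Two results from convex geometry enter the proof of Theorem \ref{thm:1}. Let $M$ be a lattice of rank $r$, with dual $M^\vee$. A \emph{lattice polytope} is the convex hull $Q\subset M\otimes\R$ of a nonempty finite subset of $M$. We put $\nu(Q)=\sum_{x\in Q\cap M}x$.

\begin{theorem}[McMullen {\cite[Theorem 14]{McM}}; see {\cite[Section 3]{BL}}]\label{mcmullen}
For lattice polytopes $Q,Q'$, the vector $\nu(tQ+t'Q')$ is a polynomial function of the integers $t,t'\geq0$. The polynomial $\nu(tQ)$ has degree at most $r+1$.
\end{theorem}

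\begin{theorem}[Brylinski, K\"unnemann; see {\cite[Th\'eor\`eme 1]{CTHS}}]\label{fan}
If a finite group $\Delta$ acts on $M$, then there is a $\Delta$--invariant complete fan in $M^\vee\otimes\R$ that is smooth and projective.
\end{theorem}

For Theorem \ref{thm:2} we need the following lemma of Illengo.

\begin{lemma}[{\cite[Lemma 4]{Ill}}]\label{illengo}
If $r<p(p-1)$, every finite $p$--subgroup of $\SL_r(\Q)$ is isomorphic to $(\Z/p\Z)^b$ with $b\leq r/(p-1)$.
\end{lemma}

\section{Proof of Theorem \ref{thm:1}}\label{sec:1}

We prove one proposition for each part of the theorem. Following \cite{BL}, the \emph{discrete Steiner point} $\st(Q)\in M\otimes\Q$ of a lattice polytope $Q$ is the coefficient of $t$ in $\nu(tQ)$. The properties below, including the role of $N_r$, go back to that paper; we include the short proof.

\begin{lemma}\label{steiner}
For lattice polytopes $Q,Q'$, for $g\in\GL(M)$ and for $x\in M$, we have
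\[
\st(Q+Q')=\st(Q)+\st(Q'),\qquad \st(gQ)=g\st(Q),\qquad \st(\{x\})=x,\qquad N_r\st(Q)\in M.
\]
\end{lemma}
\begin{proof}
The linear part of $\nu(tQ+t'Q')$ is $t\st(Q)+t'\st(Q')$, and setting $t=t'$ gives the first identity. The next two are clear from the definition. Finally, $\nu(tQ)$ has degree at most $r+1$ and takes values in $M$ at the integers $t\geq0$, so $\nu(tQ)=\sum_{j=0}^{r+1}\binom tj c_j$ with $c_j\in M$. Its linear coefficient is $\sum_{j=1}^{r+1}(-1)^{j-1}c_j/j$.
\end{proof}

A \emph{permutation lattice} for a group $\Delta$ is a $\Delta$--lattice with a basis permuted by $\Delta$.

\begin{proposition}\label{perm}
Let a finite group $\Delta$ act on a lattice $M$ of rank $r$. There are a permutation lattice $\Pi$ and $\Delta$--equivariant homomorphisms $M\to\Pi\to M$ whose composition is multiplication by $N_r$.
\end{proposition}
\begin{proof}
Take a fan $\Sigma$ as in Theorem \ref{fan}. Let $\Pi$ be the group of functions $M^\vee\otimes\R\to\R$ that are linear on each cone of $\Sigma$ and integral on $M^\vee$. As $\Sigma$ is smooth, such a function is given by an arbitrary choice of integer values at the primitive generators of the rays. These generators are permuted by $\Delta$, so $\Pi$ is a permutation lattice. It contains $M$ as the subgroup of linear functions.

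Each convex $h\in\Pi$ is the support function $h(y)=\max_{x\in Q_h}\langle x,y\rangle$ of a unique lattice polytope $Q_h$ (see \cite[Section 3.4]{Ful}), and $Q_{h+h'}=Q_h+Q_{h'}$, $Q_{gh}=gQ_h$. By Lemma \ref{steiner}, the map $h\mapsto N_r\st(Q_h)$ is an additive and equivariant map from the monoid of convex elements of $\Pi$ to $M$.

As $\Sigma$ is projective, $\Pi$ contains a function $h_0$ that is strictly convex with respect to $\Sigma$. For any $h\in\Pi$, the function $h+jh_0$ is then convex for large $j$. So every element of $\Pi$ is a difference of convex ones, and our map extends uniquely to an equivariant homomorphism $\Pi\to M$. For $x\in M$ we have $Q_x=\{x\}$, hence $x$ is sent to $N_rx$.
\end{proof}

We turn to the examples. As in \cite{ACP}, they combine a Kummer extension with a cyclotomic one. We choose the Kummer extension so as to control the ramified places, and this allows us to stay over $k$.

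\begin{proposition}\label{example1}
Let $q=p^n$ and $m=p^e$, with $e\geq1$ and $n\geq s+e$. There are a $k$--torus $T$ of dimension $m-1$ and a class $c\in\Hh^1(k,T[q])$ of order $m$ that vanishes at every place and maps to zero in $\Hh^1(k,T)$.
\end{proposition}
\begin{proof}
Choose a prime $\ell\equiv1\pmod{p^{s+e}}$ unramified in $k$. The polynomial $x^m+\ell$ is irreducible over $k(\mu_{p^\infty})$, by Eisenstein's criterion at the primes above $\ell$. Let $X$ be its set of roots, and put
\[
K=k[x]/(x^m+\ell),\qquad T=(R_{K/k}\G_m)/\G_m.
\]
Then $T(\bar k)$ is the group of functions $X\to\bar k^\times$ modulo constants. The inclusion $X\subset\bar k^\times$ defines a point $\alpha\in T(k)$ of order $m$. Define a surjective homomorphism $t:G_k\to\Z_p$ by $\theta(g)=(1+p^s)^{t(g)}$. In additive notation, let $c$ be the class of the cocycle
\[
Z_g=t(g)\alpha\in T[q].
\]

\emph{The order of $c$.} By Kummer theory, some $\sigma\in G_k$ fixes $\mu_{p^\infty}$ and permutes $X$ as an $m$--cycle. It acts on $T[q]\simeq(\Z/q\Z)[y]/(1+y+\dots+y^{m-1})$ as multiplication by $y$. The cokernel of $\sigma-1$ has order $m$, so its kernel has order $m$ as well and equals $\langle\alpha\rangle$. Suppose that $jZ_g=(g-1)w$ for some $w\in T[q]$ and all $g$. Since $t(\sigma)=0$, we get $w\in\langle\alpha\rangle\subset T(k)$. Then $jZ$ is identically zero and $m\mid j$. So $c$ has order $m$.

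\emph{The local conditions.} Fix a compatible system of $p$--power roots of unity. The Tate module of $T$ becomes the module $\Lambda$ of functions $X\to\Z_p$ modulo constants, with action $(gf)(x)=\chi(g)f(g^{-1}x)$, and $T[q]=q^{-1}\Lambda/\Lambda$. Let $\tilde\alpha\in q^{-1}\Lambda$ be any lift of $\alpha$. The integer $B=(p-1)\lcm(1,\dots,m)$ has $p$--adic valuation $e$, and it kills both $\omega$ and every permutation of $X$. Thus $g^B$ acts on $\Lambda$ as the scalar $\theta(g)^B$. If $t(g)\neq0$, put
\begin{equation}\label{wg}
w_g=\frac{t(g)}{\theta(g)^B-1}\sum_{i=0}^{B-1}g^i\tilde\alpha .
\end{equation}
The sum lifts $B\alpha=0$, so it lies in $\Lambda$. The fraction has valuation $-s-e\geq-n$. Hence $w_g\in q^{-1}\Lambda$, and $(g-1)w_g=t(g)\tilde\alpha$. If $t(g)=0$, then $Z_g=0$. Therefore $c\in\Hl(k,T[q])$.

\emph{The remaining places.} By Lemma \ref{basic}(ii), $c$ vanishes at the archimedean places and at the finite places not dividing $p\ell$. On a decomposition group above $\ell$ we have $\chi\equiv1\pmod{p^{s+e}}$, so $t\equiv0\pmod m$ and $Z$ is zero.

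Let $D$ be a decomposition group above $p$. We have $\ell=\lambda^m$ with $\lambda\in1+p^s\Z_p$, so locally $X=\{\lambda\xi:\xi^m=-1\}$ and $D$ acts on $\Lambda$ through $\chi(D)\subseteq\Z_p^\times$. If $\chi(D)$ is procyclic, Lemma \ref{basic}(ii) applies again. Otherwise $p=2$, and $\chi(D)$ is topologically generated by $\chi(\iota)=-1$ and $\chi(g)$, for some $\iota,g\in D$ with $t(g)\neq0$. The elements of $X$ are $\lambda\z_{2m}^j$, with $j$ odd and $|j|<m$. As $\alpha$ is also represented by $x\mapsto x/\lambda$, we may take for $\tilde\alpha$ the function
\[
\lambda\z_{2m}^j\longmapsto \frac{j}{2m},
\]
which is fixed by $\iota$. Since $\iota$ and $g$ commute on $\Lambda$, the vector $w_g$ of \eqref{wg} is fixed by $\iota$ too, while $Z_\iota=0$. Both $Z|_D$ and the coboundary of $w_g$ factor through $\chi(D)$, and they agree on its generators. So they are equal, and $c$ vanishes at every place.

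\emph{The image in $\Hh^1(k,T)$.} By Hilbert's Theorem 90 we have $\Hh^1(k,R_{K/k}\G_m)=0$, so $\Hh^1(k,T)$ embeds in the Brauer group of $k$. The image of $c$ there is trivial at all places. It is zero by the Albert--Brauer--Hasse--Noether theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:1}]
(a) By \eqref{kummer} it is enough to show that $N_r$ kills $\Hl(k,T[q])$. Splitting $T[q]$ into its primary parts, we may assume that $q=p^n$. Write $T[q]\simeq M\otimes C$ as in \eqref{twist}, and apply Proposition \ref{perm} to $M$ and the image of $G_k$ in $\GL(M)$. Multiplication by $N_r$ on $\Hl(k,T[q])$ then factors through $\Hl(k,\Pi\otimes C)$. We have $\Pi\simeq\bigoplus_j\Z[G_k/G_{L_j}]$ for some finite extensions $L_j/k$, so \eqref{shapiro} gives
\[
\Hl(k,\Pi\otimes C)\simeq\bigoplus_j\Hl(L_j,C).
\]
Each $G_{L_j}$ acts on $C$ through a cyclic group. Hence this sum is zero by Lemma \ref{basic}.

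(b) For $r=p^e-1$, combine \eqref{degree}, Proposition \ref{example1} and \eqref{kummer}. For larger $r$, take the product with a split torus.

Finally, if $p^e\leq r+1$, then (b) applies to every sufficiently large power $q$ of $p$. So any integer that can replace $N_r$ in (a) is divisible by all such $p^e$, hence by $N_r$.
\end{proof}

\begin{remark}
For $k=\Q$, $q=8$, $m=2$ and $\ell=17$, the torus of Proposition \ref{example1} is isomorphic to the conic $x^2+17y^2=1$. Its point $(1+\sqrt{-17})/(3\sqrt2)$, defined over $\Q(\sqrt2)$, has coboundary $Z$. The eighth power of this point is $P=\bigl((-8+\sqrt{-17})/9\bigr)^4$. So $P$ is an eighth power in $T(\Q_v)$ for every $v$, including $v=2$, but not in $T(\Q)$.
\end{remark}

\begin{remark}
In the terminology of \cite{FHY}, Proposition \ref{perm} says that the permutation order of a lattice of rank $r$ divides $N_r$. By Hilbert's Theorem 90, it implies that $N_r$ kills $\Hh^1(F,T)$ for every torus $T$ of dimension $r$ over any field $F$.
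\end{remark}

\section{Proof of Theorem \ref{thm:2}}\label{sec:2}

Theorem \ref{thm:1} settles the case $n>s$. For $n\leq s$ we need two vanishing results and two more examples. Until Proposition \ref{example3} we write $\z=\z_p$, $\Or=\Z[\z]$ and $\pi=\z-1$; for $p=2$ this means $\Or=\Z$ and $\pi=-2$. Note that $\pi^2$ divides $q=p^n$ unless $q=2$.

\begin{lemma}\label{vanishing}
Let $q=p^n\neq2$, let $M$ be a lattice of rank $r<3(p-1)$, and let $\Gamma$ be a finite $p$--subgroup of $\GL(M)$. Then $\Hl(\Gamma,M/qM)=0$.
\end{lemma}
\begin{proof}
Put $A=M/qM$. We may assume that $\Gamma$ is not cyclic. If $p$ is odd, Lemma \ref{illengo} gives $\Gamma\simeq(\Z/p\Z)^2$. If $p=2$, then $r=2$ and $\Gamma$ is either $(\Z/2\Z)^2$ or dihedral of order $8$.

Suppose first that $\Gamma\simeq(\Z/p\Z)^2$. Its nontrivial irreducible rational representations have dimension $p-1$ and a kernel of order $p$. The representation $V=M\otimes\Q$ is faithful and $r<3(p-1)$, so $V=V^\Gamma\oplus V_1\oplus V_2$, where $V_1$ and $V_2$ are nontrivial, irreducible and have distinct kernels. Let $\sigma$ generate the kernel of $V_2$ and $\tau$ that of $V_1$, and put $x=\sigma-1$, $y=\tau-1$. The sublattices $M_i=M\cap V_i$ are saturated, so the modules $A_i=M_i/qM_i$ embed in $A$, and
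\[
xA\subseteq A_1,\qquad yA\subseteq A_2,\qquad yA_1=xA_2=0.
\]
The lattice $M_1$ is an invertible $\Or$--module, with $\sigma$ acting as $\z$. Hence $A_1\simeq\Or/q\Or$, with $x$ acting as $\pi$. Since $\pi^2\mid q$, every element of $A_1$ killed by $x$ lies in $xA_1$. The same holds for $A_2$ and $y$.

Let $Z$ satisfy the local conditions. Subtracting a coboundary, we may assume that $Z_\tau=0$. We have $Z_\sigma\in xA\subseteq A_1$, and also
\[
Z_\sigma=Z_{\sigma\tau}=(\sigma\tau-1)w=xw+yw
\]
for some $w\in A$. Thus $yw\in A_1\cap A_2$, and so $yw$ is killed by both $x$ and $y$. It follows that $yw=xw_1=yw_2$ with $w_i\in A_i$. The element $w'=w+w_1-w_2$ satisfies $xw'=Z_\sigma$ and $yw'=0$. Hence $Z$ is the coboundary of $w'$.

Now let $\Gamma$ be dihedral of order $8$. An element of order $4$ identifies $M$ with $\Z[i]$, so in a suitable basis $\Gamma$ is the group of signed permutation matrices. Let $\Gamma_0\simeq(\Z/2\Z)^2$ be its diagonal subgroup. By the first case, a class in $\Hl(\Gamma,A)$ vanishes on $\Gamma_0$, so it is inflated from $\Hh^1(\Gamma/\Gamma_0,A^{\Gamma_0})$. This group is zero, because $A^{\Gamma_0}=A[2]\simeq\FF_2[\Gamma/\Gamma_0]$.
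\end{proof}

\begin{lemma}\label{burnside}
If $A$ is an $\FF_2$--vector space of dimension at most $3$ and $\Gamma$ is a $2$--subgroup of $\GL(A)$, then $\Hl(\Gamma,A)=0$.
\end{lemma}
\begin{proof}
We may assume that $\Gamma$ is not cyclic. Then $|A|=8$, and $\Gamma$ is $(\Z/2\Z)^2$ or dihedral of order $8$. Let $Z$ satisfy the local conditions, and let $\Gamma$ act on the set $A$ by $g*a=ga+Z_g$. Each $g$ has a fixed point, hence exactly $|\ker(g-1)|$ of them. This number is $4$ for an involution and $2$ for an element of order $4$. By Burnside's lemma, the number of orbits is $(8+3\cdot4)/4=5$ for the first group and $(8+5\cdot4+2\cdot2)/8=4$ for the second. In the second case the orbits cannot all have two points, since an element of order $4$ acts with order $4$. So in both cases some orbit is a single point, which means that $Z$ is a coboundary.
\end{proof}

For $q=p$ odd, an example of dimension $3(p-1)$ is due to Illengo \cite{Ill}. The following construction works for higher powers as well, and it produces a point over the given field.

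\begin{proposition}\label{example2}
Let $q=p^n\neq2$, with $n\leq s$. There are a $k$--torus $T$ of dimension $3(p-1)$ and a nonzero class $c\in\Hh^1(k,T[q])$ that vanishes at every place and maps to zero in $\Hh^1(k,T)$.
\end{proposition}
\begin{proof}
Choose a prime $\ell_1\equiv1\pmod{p^3}$, and then a prime $\ell_2$ that splits completely in $\Q(\z_{p^3\ell_1},\sqrt[p]{\ell_1})$, both unramified in $k$. Each of them is a $p$--th power in $\Q_p$, and each is a $p$--th power in the completion of $\Q$ at the other. Put $a_1=\ell_1$, $a_2=\ell_2$ and $a_3=(\ell_1\ell_2)^{-1}$. Let $S_i$ be the norm one torus of $K_i=k[x]/(x^p+a_i)$. It contains $\mu_p$ as a group of scalars, and we define
\[
T=(S_1\times S_2\times S_3)/\mu_p,
\]
with $\mu_p$ embedded diagonally. The inclusion $\mu_p\subset S_1$ gives a map $\mu_p\to T[q]$. Let $c$ be the image of the class of $\ell_2$ in $k^\times/k^{\times p}=\Hh^1(k,\mu_p)$. The field $k'=k(\z)$ is Galois over $k$ of degree prime to $p$, so it is enough to check all the assertions after restriction to $k'$.

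\emph{The Galois module.} Let $\kappa_i:G_{k'}\to\FF_p$ be the Kummer character of $a_i$. Then $\kappa_1+\kappa_2+\kappa_3=0$, and ramification above $\ell_1$ and $\ell_2$ shows that $\kappa_1,\kappa_2$ are linearly independent. Fix a root $x_i$ of $x^p+a_i$. The lattice $X_*(S_i)$ consists of the formal sums $\sum_j n_j[\z^jx_i]$ with $\sum_j n_j=0$. The map $[\z^jx_i]\mapsto\z^j$ identifies it with $\pi\Or$, on which $G_{k'}$ acts by $\varepsilon\z^{\kappa_i}$. The scalar subgroup is the image of $\mu_p$ under the cocharacter $p[x_i]-\sum_j[\z^jx_i]$, which corresponds to $p\in\pi\Or$. Therefore the lattice $M$ of \eqref{twist} is
\[
M=\pi\Or^3+\Z(1,1,1)=\{(b_1,b_2,b_3)\in\Or^3: b_1\equiv b_2\equiv b_3 \bmod\pi\},
\]
with $g\in G_{k'}$ acting by $(\z^{\kappa_1(g)},\z^{\kappa_2(g)},\z^{\kappa_3(g)})$. As $n\leq s$, the group $G_{k'}$ acts trivially on $C$. So $T[q]\simeq q^{-1}M/M$ over $k'$, and, up to a factor in $\FF_p^\times$, the class $c$ is represented by
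\[
Z_g=(\kappa_2(g),0,0).
\]

\emph{The local conditions.} Since $\pi^2\mid q$, we have $\pi^{-1}\Or^3\subseteq q^{-1}M$. We may assume that $\kappa_2(g)\neq0$. If $\kappa_1(g)\neq0$, then $(1,0,0)\in(g-1)\pi^{-1}\Or^3$. If $\kappa_1(g)=0$, then $\kappa_3(g)\neq0$, and $(1,0,0)$ is congruent modulo $M$ to $(0,-1,-1)\in(g-1)\pi^{-1}\Or^3$. So $Z$ satisfies the local conditions. Moreover, all decomposition groups of $k'(\sqrt[p]{\ell_1},\sqrt[p]{\ell_2})/k'$ are cyclic. Indeed, this extension is unramified outside $p\ell_1\ell_2$, and at a place dividing $p\ell_1\ell_2$ one of $\ell_1,\ell_2$ is a $p$--th power. By Lemma \ref{basic}(ii), $c$ vanishes at every place.

\emph{The class is not zero.} Suppose that $Z$ is the coboundary of $w=(w_1,w_2,w_3)$. Then $(g-1)w\in\Or^3$ for all $g$, so $\pi w_i\in\Or$. Let $\beta_i\in\FF_p$ be the residue of $\pi w_i$ modulo $\pi$. Since $(\z^j-1)/\pi\equiv j\pmod\pi$, the condition $(g-1)w-Z_g\in M$ for all $g$ reads
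\[
\beta_1\kappa_1-\kappa_2=\beta_2\kappa_2=\beta_3\kappa_3.
\]
The second equality forces $\beta_2=\beta_3=0$. The first then gives $\kappa_2=\beta_1\kappa_1$, a contradiction.

\emph{The image in $\Hh^1(k',T)$.} This image comes from the class of $\ell_2$ in $\Hh^1(k',S_1)$, which is the quotient of $k'^\times$ by the norms from the cyclic extension $k'(\sqrt[p]{-\ell_1})$. By Hasse's norm theorem, it suffices to see that $\ell_2$ is a local norm everywhere. At the places above $p$, $\ell_1$ and $\infty$ it is a $p$--th power. At the places above $\ell_2$ the extension splits, since $-1$ and $\ell_1$ are $p$--th powers in $\Q_{\ell_2}$. At all other places the extension is unramified and $\ell_2$ is a unit.
\end{proof}

\begin{proposition}\label{example3}
There are a $k$--torus $T$ of dimension $4$ and a nonzero class $c\in\Hh^1(k,T[2])$ that vanishes at every place and maps to zero in $\Hh^1(k,T)$.
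\end{proposition}
\begin{proof}
Choose primes $\ell_1\equiv1\pmod4$ and $\ell_2\equiv1\pmod{4\ell_1}$, both unramified in $k$. Let $\rho:G_k\to\{\pm1,\pm i\}$ come from a Dirichlet character of order $4$ modulo $\ell_1$, and let $\eta:G_k\to\{\pm1\}$ be the character of $k(\sqrt{\ell_2})$. Among the finite places, $\rho$ ramifies only above $\ell_1$ and $\eta$ only above $\ell_2$. The inertia groups there show that $(\rho,\eta)$ takes all eight possible values. Furthermore, $\eta$ is locally trivial above $\ell_1$ and $\rho$ is locally trivial above $\ell_2$. So every decomposition group has cyclic image under $(\rho,\eta)$.

Let $T$ be the torus with cocharacter lattice
\[
Y=\{(b_1,b_2)\in\Z[i]^2: b_1\equiv b_2\bmod(1+i)\},
\]
on which $g$ acts by $(\rho(g),\rho(g)\eta(g))$. Then $T[2]=\frac12Y/Y$, and $u=(1,0)$ defines a rational point of order $2$. Let $c$ be the class of the cocycle with $Z_g=u$ if $\eta(g)=-1$ and $Z_g=0$ otherwise.

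Suppose that $\eta(g)=-1$. If $\rho(g)=\pm i$, then $u=(g-1)\bigl((\rho(g)-1)^{-1},0\bigr)$. If $\rho(g)=\pm1$, then $u\equiv(g-1)(\frac12,\frac12)$ modulo $Y$. Both vectors lie in $\frac12Y$. Hence $Z$ satisfies the local conditions, and $c$ vanishes at every place by Lemma \ref{basic}(ii).

Assume that $Z$ is the coboundary of $w=(w_1,w_2)$. Taking $(\rho(g),\eta(g))=(i,1)$, we get $(i-1)w_1\in\Z[i]$, so $2w_1\in(1+i)\Z[i]$. Taking $(\rho(g),\eta(g))=(-1,-1)$, we then get $u\equiv(-2w_1,0)\equiv0$ modulo $Y$, which is false. So $c\neq0$.

Let $E/k$ be the cyclic quartic extension cut out by $\rho$, and let $F$ be its quadratic subextension. The sublattice $(1+i)\Z[i]\oplus0$ of $Y$ is induced from the sign character of $\Gal(E/F)$. It thus corresponds to a subtorus $S\simeq R_{F/k}(R^{(1)}_{E/F}\G_m)$ of $T$. The point $u$ is the only rational point of order $2$ of $S$, namely $-1$. Therefore the image of $c$ in $\Hh^1(k,T)$ comes from the class of $\ell_2$ in $\Hh^1(k,S)=F^\times/N_{E/F}E^\times$. Now $\ell_2$ is a square at the places above $\ell_1$ and $\infty$, the extension $E/F$ splits above $\ell_2$, and at the other places $E/F$ is unramified and $\ell_2$ is a unit. By Hasse's norm theorem this class is zero.
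\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:2}]
If $p\mid[k_q^+:k]$, both parts follow from Theorem \ref{thm:1} with $e=1$, because $p\nmid N_r$ for $r<p-1$. By \eqref{degree}, we may now assume that $n\leq s$.

(a) By \eqref{kummer} it is enough to prove that $\Hl(k,T[q])=0$. For $q=2$ this follows from Lemmas \ref{basic} and \ref{burnside}. For $q\neq2$, write $T[q]\simeq M\otimes C$ as in \eqref{twist}, and let $G$ be the image of $G_k$ in $\GL(M)\times\mathrm{Aut}(C)$. Its projection to the second factor has order prime to $p$. So a $p$--Sylow subgroup $\Gamma$ of $G$ lies in $\GL(M)$, and $T[q]\simeq M/qM$ as a $\Gamma$--module. We conclude by Lemmas \ref{basic} and \ref{vanishing}.

(b) For $r=d(k,q)$, apply \eqref{kummer} to the class of Proposition \ref{example2} if $q\neq2$, and to that of Proposition \ref{example3} if $q=2$. For larger $r$, take the product with a split torus.
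\end{proof}

\begin{remark}
For any integer $q>1$, the groups $T(k)/qT(k)$ and $T(k_v)/qT(k_v)$ are the sums of their primary parts. So the least dimension of a $k$--torus on which local-global divisibility by $q$ fails is the minimum of $d(k,p^n)$ over the prime powers $p^n$ exactly dividing $q$.
\end{remark}

\begin{remark}\label{compare}
For odd $p$, the hypothesis of \cite[Theorem 1.3]{ACP} is that $p\nmid[k(T[q])\cap k(\z_q):k]$. For $T$ of positive dimension this is equivalent to $p\nmid[k(\z_q):k]$, and so it does not depend on $T$. Indeed, if the first condition held and the second did not, some $g$ acting trivially on $T[q]$ would have $\chi(g)\equiv1\pmod p$ and $\chi(g)\not\equiv1\pmod q$. This $g$ would be trivial on $X_*(T)/pX_*(T)$, hence on $X_*(T)$ by Minkowski's lemma, forcing $\chi(g)\equiv1\pmod q$. Lemma \ref{vanishing} therefore gives another proof of that theorem, one that does not need the exactness of a sequence of groups $\Hl$. Proposition \ref{example2} shows that its bound is sharp for every $n$ and over every field to which it applies.
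\end{remark}

\end{document}
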